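\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{cite}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\medskip\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\title{The Multilinear Degree of Ernst-Type Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far the trilinear structure of the Ernst equation extends.
Fukuyama's universality conjecture for the Tomimatsu--Sato hierarchy is proved,
with a corrected normalization. It follows from an identity valid for all tau
functions, so we replace the kernel test by an exact, gauge-covariant one.

For the sigma model on an irreducible Hermitian symmetric space of rank $r$, we
prove that the least degree of a tau-ratio form is exactly $r+2$, whatever
holomorphic potentials are used. Vacuum and Einstein--Maxwell gravity are
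therefore trilinear, dilaton--axion gravity is quadrilinear, and second-order
gravitational systems of arbitrarily high degree exist. We also classify all
trilinear K\"ahler sigma models with one or two complex potentials. Besides
spaces of constant holomorphic curvature and their products, there are exactly
four families, none of them locally symmetric.
\end{abstract}

\section{Introduction}

Hirota's method turns soliton equations into bilinear equations for tau
functions \cite{Hirota}. Operators with three or more slots were introduced by
Grammaticos, Ramani and Hietarinta \cite{GRH}, and were applied by Yu, Toda,
Sasa and Fukuyama (YTSF) \cite{YTSF}. This raises the question of how many slots
a given field equation needs.

For the Ernst equation \cite{Ernst}, Fukuyama compared the second-derivative
terms with a YTSF-type kernel on the Tomimatsu--Sato (TS) solutions \cite{TS}
with $\delta=2$ \cite{F0} and $\delta=3$ \cite{F1}. He conjectured that they
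match for every $\delta$. He also proposed that second-order equations in
tau-ratio form are at most trilinear, and asked whether higher multilinear
equations have an independent meaning. Since then, Melikyan and Pinzul have
proved Nakamura's conjecture and the bilinear equations for all TS solutions
\cite{MP1,MP2}, and trilinear reformulations of that problem have been studied
in \cite{F2,F3}. These works concern a single vacuum potential, and do not
address lower bounds on the degree.

We prove the conjecture of \cite{F1}, and then treat the general question for
K\"ahler sigma models. This class contains the Ernst equation and many of its
analogues with matter fields \cite{BMG,GL}. There are two main results.
Theorem~1 gives the exact degree, rank plus two, for every irreducible Hermitian
symmetric target. Theorem~2 lists all trilinear models with two potentials,
with no symmetry assumption. In both, arbitrary holomorphic redefinitions of
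the potentials are allowed.

Section~2 describes the gauge-covariant multilinear expressions. The conjecture
is settled in Sec.~3, where the exact criterion is also formulated. Symmetric
targets are treated in Sec.~4 and systems with two potentials in Sec.~5.
Section~6 discusses the consequences. The two steps of the classification are
carried out in Appendices~A and B.

\section{The Structure of Multilinear Equations}

Let $\nabla$ and $\Delta$ be the gradient and Laplacian in the independent
variables. For stationary axisymmetric fields,
$\Delta=\partial_\rho^2+\rho^{-1}\partial_\rho+\partial_z^2$. With
$\omega=e^{2\pi i/3}$, the three-slot operators of \cite{GRH} are
\begin{equation}
T=\nabla_1+\omega\nabla_2+\omega^2\nabla_3,\qquad
T^*=\nabla_1+\omega^2\nabla_2+\omega\nabla_3 .
\end{equation}
Since $T-T^*=i\sqrt3(\nabla_2-\nabla_3)$ and $T+T^*=2\nabla_1-\nabla_2-\nabla_3$,
the operator $K=(T\cdot T-T^*\cdot T^*)/(i\sqrt3)$ acts as
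\begin{equation}\label{K}
K(a;b,c)=a\,\nabla\cdot W(b,c)-2\nabla a\cdot W(b,c),\qquad
W(b,c)=b\nabla c-c\nabla b .
\end{equation}
If all arguments are multiplied by a function $\phi$, then $W$ is multiplied by
$\phi^2$ and $K$ by $\phi^3$. Moreover,
\begin{equation}\label{quot}
\Delta(\ell/m)=K(m;m,\ell)/m^3 .
\end{equation}

For tau functions $\tau_0,\dots,\tau_n$, let ${\cal H}_k$ be the
finite-dimensional space of polynomials
\begin{equation}
P=\sum_i\alpha_i(\tau)\Delta\tau_i+\sum_{i,j}\beta_{ij}(\tau)\nabla\tau_i\cdot\nabla\tau_j
\end{equation}
such that $P(\phi\tau)=\phi^kP(\tau)$ for every function $\phi$. In one
independent variable, this covariance defines the differentially homogeneous
polynomials, whose structure was determined by Etesse \cite{Etesse}. We need
only the following elementary statement.

\stmt{Proposition 1.}
{\it The space ${\cal H}_3$ is spanned by the kernels $K(\tau_i;\tau_j,\tau_l)$.
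For $k\ge4$, every element of ${\cal H}_k$ is a combination of these kernels and
of the products $W(\tau_i,\tau_j)\cdot W(\tau_l,\tau_m)$, with coefficients
polynomial in $\tau$.}

\pf The coefficient of $\Delta\phi$ in the covariance condition gives
\begin{equation}\label{euler}
\sum_i\alpha_i\tau_i=0 .
\end{equation}
Hence $\alpha_i=\sum_jc_{ij}\tau_j$, with $c_{ij}$ skew and of degree $k-2\ge1$.
By subtracting polynomial multiples of kernels we may assume $\alpha=0$. Then
$\sum\beta_{ij}(\tau)\sigma_i\sigma_j$ is invariant under
$\sigma\mapsto\sigma+c\tau$. By the first fundamental theorem for covariants of
binary linear forms \cite{Weyl}, it is a polynomial in the $\tau_i$ and the
minors $\tau_i\sigma_j-\tau_j\sigma_i$. It is quadratic in the minors, with
coefficients of degree $k-4$, so it vanishes if $k=3$.\eop

An element of ${\cal H}_k$ is determined by its value in the gauge $\tau_0=1$,
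$\tau_a=u^a$, which we write as
\begin{equation}
P=\alpha(\Delta u)+\beta(\nabla u,\nabla u).
\end{equation}
Here $\alpha$ is a polynomial one-form. By (\ref{euler}),
\begin{equation}\label{deg}
\deg\alpha_a\le k-1,\qquad \deg\sum_{a=1}^n\alpha_au^a\le k-1 .
\end{equation}

\section{The Kernel Test for Ernst-Type Systems}

The test of \cite{F1} involves the expressions
\begin{align}
{\cal Y}&=\nabla\cdot\left[\tau_1T(\tau_0,\tau_0,\tau_1)-\tau_0T(\tau_1,\tau_1,\tau_0)\right],\nonumber\\
{\cal N}_{\rm cubic}&=\tau_1\tau_0^2\Delta\tau_1-\tau_1^2\tau_0\Delta\tau_0,\qquad
{\cal N}_{\rm quartic}=\tau_1^2(\nabla\tau_0)^2-\tau_0^2(\nabla\tau_1)^2 .
\end{align}
The conjecture is that, for each TS solution, ${\cal N}_{\rm cubic}-\kappa{\cal Y}$
contains no second derivatives for some constant $\kappa$.

\stmt{Proposition 2.}
{\it For all functions $\tau_0,\tau_1$,}
\begin{equation}
{\cal N}_{\rm cubic}=\frac{\omega}{2}\,{\cal Y}+{\cal N}_{\rm quartic}.
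\end{equation}

\pf From $1+\omega=-\omega^2$ we get $T(f,f,g)=\omega^2fW(f,g)$. Therefore
\[
{\cal Y}=2\omega^2\,\nabla\cdot\left[\tau_0\tau_1W(\tau_0,\tau_1)\right]
=2\omega^2({\cal N}_{\rm cubic}-{\cal N}_{\rm quartic}).
\]
\eop

This proves the conjecture for every $\delta$. The coefficient of $\Delta\tau_1$
in ${\cal N}_{\rm cubic}-\kappa{\cal Y}$ is $(1-2\omega^2\kappa)\tau_0^2\tau_1$.
Thus $\kappa=\omega/2$ is forced, and the value $-4p^2q^2$ reported in
\cite{F0,F1} must be corrected. The identity also shows that this test cannot
distinguish solutions from non-solutions. Furthermore, ${\cal Y}$ has degree
four in $\tau$ and is not gauge covariant. A sharper criterion is needed.

Consider a real-analytic K\"ahler metric $g$ with potential $\Phi(u,\bar u)$ in
holomorphic coordinates $u^1,\dots,u^n$. Its sigma model, or Ernst-type system, is
\begin{equation}\label{F}
F^a=\Delta u^a+\Gamma^a_{bc}(u,\bar u)\nabla u^b\cdot\nabla u^c=0 .
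\end{equation}
The conjugate potentials enter without derivatives. We treat them as
coefficients and write $v=\bar u$.

\stmt{Multilinear degree.}
Put $u^a=\tau_a/\tau_0$. An {\it equation of degree $k$} is a nonzero combination
$\tau_0^k\sum_a\alpha_a(u,v)F^a$ that is polynomial in $\tau$, $\nabla\tau$ and
$\Delta\tau$, with coefficients holomorphic in $v$. The system is
{\it $k$-linear} in the chart $u$ if it has $n$ such equations whose matrix
$\alpha$ is generically invertible. Its {\it degree} is the least such $k$ over
all holomorphic charts.

\medskip
For fixed $v$, an equation of degree $k$ is an element of ${\cal H}_k$ with
$\beta=\alpha\circ\Gamma$. No remainder is allowed. For example, the vacuum
equation $({\rm Re}\,{\cal E})\Delta{\cal E}=(\nabla{\cal E})^2$ is
\begin{equation}
\bar\tau_0K(\tau_1;\tau_0,\tau_1)+\bar\tau_1K(\tau_0;\tau_0,\tau_1)=0,
\end{equation}
as one sees in the gauge $\tau_0=1$. (In \cite{F1}, ${\cal E}$ is written in
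place of ${\rm Re}\,{\cal E}$.)

Following Calabi \cite{Calabi}, we regard $u$ and $v$ as independent. For fixed
$v$, the connection $\Gamma$ is flat, with affine coordinates
$y_b=\partial\Phi/\partial v^b$. Indeed,
\begin{equation}\label{y}
\partial_c\partial_dy_b=\Gamma^a_{cd}\,\partial_ay_b,\qquad
g_{a\bar b}F^a=\Delta y_b\big|_{v\ {\rm fixed}} .
\end{equation}

\stmt{Proposition 3.}
{\it A system with one potential is trilinear in some chart if and only if its
target has constant curvature.}

\pf By Proposition~1, a trilinear equation is $K(a\tau_0+b\tau_1;\tau_0,\tau_1)=0$,
where $a,b$ depend on $v$. Hence $\Gamma=\partial_u\log g=-2b/(a+bu)$, so
$g^{-1/2}$ is affine in $u$. A real function that is affine in $u$ is also affine
in $\bar u$, so it is a {\it Hermitian form} $A+Bu+\bar B\bar u+C|u|^2$. These
forms give exactly the metrics of constant curvature, and the argument can be
reversed.\eop

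\section{The Hermitian Symmetric Case}

\stmt{Theorem 1.}
{\it The sigma model on an irreducible Hermitian symmetric space of rank $r$ has
degree exactly $r+2$. It is $(r+2)$-linear in Harish-Chandra coordinates. In no
holomorphic chart does it have even one equation of smaller degree.}

\medskip
We use the following standard facts on Jordan pairs \cite{Loos1,Loos2}. Let
$z\in V$ be the Harish-Chandra coordinates. Identify $\bar z$ with $v\in V^*$;
for the compact dual, take $v=-\bar z$.
\begin{enumerate}
\item[(J1)] Up to a constant factor, $\Phi=-\log h(z,v)$. The generic norm $h$ is
a polynomial of degree $r$ in each argument. On a maximal polydisc,
$h=\prod_{j=1}^r(1-z_jv_j)$.
\item[(J2)] The quasi-inverses are $z^v=-\partial_v\log h\in V$ and
$v^z=-\partial_z\log h\in V^*$. The series $z^v=z+Q(z)v+\cdots$ has terms of
bidegree $(j+1,j)$ in $(z,v)$, and symmetrically for $v^z$. The map
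$Q(z):V^*\to V$ is quadratic in $z$.
\item[(J3)] One has $z^v=z+Q(z)v^z$ and
$(z+a)^v=z^v+B(z,v)^{-1}a^{(v^z)}$, where $B$ is the Bergman operator.
\item[(J4)] The complexified isotropy group acts irreducibly on $V^*$ and
preserves $Q$. For $a\ne0$, one has $\langle Q(a)\bar a,\bar a\rangle\ne0$.
\end{enumerate}
The affine coordinates are $y=z^v$. Expanding (J3) to second order in $a$ and
using (\ref{y}), we find
\begin{equation}\label{Gam}
\Gamma(a,a)=2Q(a)v^z=2Q(a)G/h,\qquad G=-\partial_zh .
\end{equation}

\stmt{Lemma 1.}
{\it If $w\in V^*$ is nonzero, the vectors $Q(a)w$, $a\in V$, span $V$.}

\pf Consider the pairs $([w],[w'])\in\mathbb P(V^*)\times\mathbb P(V^*)$ such that
$\langle Q(a)w,w'\rangle=0$ for all $a$. They form a closed set, invariant under
the complexified isotropy group. If it were nonempty, Borel's fixed point theorem
would give a point fixed by a Borel subgroup. By irreducibility, this point is
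$([w_0],[w_0])$ with $w_0$ a highest weight vector. Taking $a=\bar w_0$
contradicts (J4).\eop

\noindent{\it Proof of Theorem 1.}\ {\it Upper bound.}
Put $\sigma=\tau_0z$ and $W=\tau_0\nabla\sigma-\sigma\nabla\tau_0$. Let
$\hat h=\tau_0^rh$ and $\hat G=\tau_0^{r-1}G$, which are polynomials in
$(\tau_0,\sigma)$. By (\ref{quot}) and (\ref{Gam}),
\begin{equation}\label{upper}
\tau_0^{r+2}hF=\hat h\,\nabla\cdot W
+\frac{2}{\tau_0}\left[Q(W)\hat G-\hat h\,\nabla\tau_0\cdot W\right].
\end{equation}
At $\tau_0=0$ the bracket equals $(\nabla\tau_0)^2[Q(\sigma)\hat G+\hat h\sigma]$.
The last factor is the part of degree $r+1$ in $z$ of $Q(z)G+hz$. By (J3),
$Q(z)G+hz=hz^v=-\partial_vh$, which has degree at most $r$. The bracket is
therefore divisible by $\tau_0$, and (\ref{upper}) gives $n$ independent
equations of degree $r+2$.

{\it Lower bound.}
Suppose that some chart $u$ admits an equation of degree $k$, and write
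$z=\psi(u)$. After an isometry and an affine change of $u$, we have $\psi(0)=0$
and $d\psi(0)=1$. In this chart,
\begin{equation}\label{Gpsi}
\Gamma(u,v)(a,a)=d\psi^{-1}\left[\psi''(a,a)+2Q(d\psi\,a)\,v^{\psi(u)}\right].
\end{equation}
By (J2), every Taylor coefficient in $u$ is a polynomial in $v$. The condition
$\beta=\alpha\circ\Gamma$ is thus a homogeneous linear system for
$P\in{\cal H}_k$ whose coefficients are polynomial in $v$. It has a nonzero
solution exactly when all its minors of order $\dim{\cal H}_k$ vanish. They
vanish on an open set of $v$, hence for every $v\in V^*$.

Let $e\in V^*$ be the point $v_1=\dots=v_r=1$ in (J1). Take $v=e/\epsilon$ and
replace $u$ by $\epsilon u$. This linear change of the tau functions preserves
${\cal H}_k$. Since $(e/\epsilon)^{\epsilon z}=\epsilon^{-1}e^z$, it turns
(\ref{Gpsi}) into the same expression with $v=e$ and with $\psi$ replaced by
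$\psi_\epsilon(u)=\psi(\epsilon u)/\epsilon$. The Taylor coefficients are now
polynomial in $\epsilon$. The minors vanish for all $\epsilon\ne0$, hence also at
$\epsilon=0$, where $\psi_\epsilon$ is the identity. We obtain a nonzero
$P\in{\cal H}_k$ such that
\begin{equation}\label{div}
h\,\beta(a,a)=2\alpha\big(Q(a)G\big),\qquad h=h(u,e),\quad G=-\partial_uh .
\end{equation}
In particular $\alpha\ne0$.

The polynomial $h(\cdot,e)$ has degree at most $r$ and restricts to
$\prod_j(1-z_j)$. It therefore has degree $r$, and each of its factors keeps its
degree under restriction. So it has no repeated factor, and $G\ne0$ on a dense
subset of $\{h=0\}$. At those points, (\ref{div}) and Lemma~1 give $\alpha=0$.
Hence $\alpha=h\alpha'$ with $\alpha'\ne0$ polynomial. By (\ref{deg}), both
$\alpha'_a$ and $\sum\alpha'_au^a$ have degree at most $k-1-r$. If $k\le r+1$,
they are all constant, which forces $\alpha'=0$. Thus $k\ge r+2$.\eop

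The proof uses only the holomorphic family $\Gamma(u,v)$, and the complexified
isometry group moves any admissible pair $(z,v)$ to $(0,0)$. It therefore also
applies to the pseudo-K\"ahler real forms that arise from reduction along a
timelike Killing vector. For the gravitational models of \cite{Ernst,BMG,GL} we
obtain the following degrees.
\begin{center}
\begin{tabular}{llcc}
Theory & Symmetry group & Rank & Degree\\ \hline
Vacuum & $SU(1,1)$ & 1 & 3\\
Einstein--Maxwell, $p$ vectors & $SU(p+1,1)$ & 1 & 3\\
Dilaton--axion, $p\ge1$ vectors & $SO(2,p+2)$ & 2 & 4\\
Unitary series of \cite{BMG}, $p\ge q$ & $SU(p+1,q+1)$ & $q+1$ & $q+3$
\end{tabular}
\end{center}
Matrix Ernst potentials for dilaton--axion gravity are due to Gal'tsov and
Kechkin \cite{GK}. Theorem~1 shows that no holomorphic redefinition of those
potentials gives a trilinear system.

\section{Trilinear Systems with Two Potentials}

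We now drop the symmetry assumption.

\stmt{Theorem 2.}
{\it Let $g$ be a real-analytic, positive definite K\"ahler metric in complex
dimension two. Its sigma model is trilinear in some chart if and only if, on some
open set and up to scale and holomorphic isometry, $g$ is one of the following:}
\begin{enumerate}
\item[(a)] {\it a metric of constant holomorphic sectional curvature;}
\item[(b)] {\it a product of two surfaces of constant curvature;}
\item[(c)] $\Phi=-\log\left|\prod_{i,j=1}^2(1-t_i\bar t_j)\right|$;
\item[(d)] $\Phi=(w+\bar w)^2/(t+\bar t)-\log(t+\bar t)$;
\item[(e)] $\Phi=|w|^2/h+c\log h$, {\it where $h=1+\varepsilon|t|^2$,
$\varepsilon=\pm1$ and $c\in\mathbb R$;}
\item[(f)] $\Phi=\frac12(w+\bar w+|t|^2)^2$.
\end{enumerate}
{\it Each potential is taken where it defines a positive metric. The metrics
{\rm (c)--(f)} are not locally symmetric.}

\medskip
Case (d) is the known Siegel--Jacobi metric \cite{BS}. Case (c) includes a metric
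on the symmetrized bidisc, whose potential is minus the logarithm of the
Schur--Cohn determinant. Cases (e) and (f) are of Calabi type.

The proof rests on normal forms for the affine coordinates at fixed $v$. Below,
$\ell,m,\lambda,\nu$ denote linear forms in $\tau_0,\tau_1,\tau_2$.

\stmt{Lemma 2.}
{\it Suppose that a flat torsion-free connection in two variables is defined by
two elements of ${\cal H}_3$ with invertible matrix $\alpha$. Then it has affine
coordinates of one of the following types:}
\begin{align*}
{\rm I}:\quad&y_1=\ell_1/m,&&y_2=\ell_2/m;\\
{\rm II}:\quad&y_1=\ell_1/m_1,&&y_2=\ell_2/m_2,\quad m_1\not\propto m_2;\\
{\rm III}:\quad&y_1=\ell/m,&&y_2=(\ell\lambda+m\nu)/m^2,\quad\lambda\not\propto m;\\
{\rm IV}:\quad&y_1=\ell/m,&&y_2=\nu/m+y_1\log y_1 .
\end{align*}

Lemma~2 is proved in Appendix~A. Appendix~B determines how these forms can depend
on $v$, and so proves that the list in Theorem~2 is complete. Here we prove the
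remaining assertions.

{\it Trilinearity.} Types I and II are trilinear by (\ref{quot}) and (\ref{y}).
For type III, work in the gauge $m=1$. Then $\Delta y_1=K(m;m,\ell)$ and
\begin{equation}
\Delta y_2-3\lambda\Delta y_1=K(m;m,\nu)+K(\ell;m,\lambda)-2K(\lambda;m,\ell),
\end{equation}
so this type is trilinear too. In standard coordinates, (a) has type I and (b)
has type I or II. For (c), put $u_1=t_1+t_2$, $u_2=t_1t_2$ and $s_j=\bar t_j$. Then
\begin{equation}
y_j=\Phi_{s_j}=\frac{u_1-2s_ju_2}{1-s_ju_1+s_j^2u_2},
\end{equation}
which has type II. For (d)--(f), put $s=\bar t$, $\zeta=\bar w$ and
$(y_1,y_2)=(\Phi_\zeta,\Phi_s)$. We find
\begin{align*}
{\rm (d)}\quad&y_1=2(w+\zeta)/(t+s),&&y_2=-y_1^2/4-1/(t+s),\\
{\rm (e)}\quad&y_1=w/h,&&y_2=\varepsilon t(c-\zeta y_1)/h,\\
{\rm (f)}\quad&y_1=w+\zeta+ts,&&y_2=ty_1 .
\end{align*}
For generic $v$, all three have type III in the chart $(t,w)$.

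{\it Failure of local symmetry.} Up to sign, the curvature tensor is the Hessian
of $\Phi_{v^av^b}$ in the coordinates $y$. If it is parallel, every
$\Phi_{v^av^b}$ is a polynomial of degree at most two in $y$. This fails in each
case:
\begin{align*}
{\rm (c)}\quad&\Phi_{s_1s_1}\big|_{s_1=0}=y_1^2-\frac{2(y_1-y_2+s_2y_1y_2)}{s_2(2+s_2y_2)},
&{\rm (d)}\quad&\Phi_{\zeta s}=y_1\Big(y_2+\frac{y_1^2}{4}\Big),\\
{\rm (e)}\quad&\Phi_{ss}=\frac{y_2^2(2\zeta y_1-c)}{(c-\zeta y_1)^2},
&{\rm (f)}\quad&\Phi_{\zeta s}=\frac{y_2}{y_1}.
\end{align*}
The metrics are rational, so the curvature is not parallel on any open set.

\section{Discussion: From Trilinear to Multilinear Dynamics}

The principle proposed in \cite{F1} has a valid part. By Proposition~1, the
equations considered here are always assembled from trilinear kernels and quartic
gradient terms. It fails, however, as a bound on the degree. By Theorem~1, the
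polynomial coefficients of these blocks cannot be removed, and the degree is
governed by the rank of the target. The Ernst equation is trilinear because its
target has rank one. The models in the table are integrable after reduction to
two dimensions \cite{BMG,BM}, so integrable gravitational systems of every degree
$k\ge3$ occur. Conversely, by Theorem~2, trilinearity does not force the target
to be symmetric.

It matters that the $n+1$ tau functions are unconstrained. Suppose that $\Phi$ is
a multiple of $\log H$, where $H=\sum_i\pm|\varphi_i(u)|^2$ is a finite sum with
$\varphi_0=1$. Put $\tau_i=\tau_0\varphi_i$. Each $y_b$ is then a ratio of linear
forms, and (\ref{quot}) makes the system trilinear. For a Hermitian symmetric
space, $H=h$ and the $\varphi_i$ are its Pl\"ucker coordinates. One can therefore
use either degree $r+2$ with no constraints, or degree three together with the
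Pl\"ucker relations. For dilaton--axion gravity,
$h=1-2z\cdot v+(z\cdot z)(v\cdot v)$, so one additional tau function is both
necessary and sufficient.

We have not classified trilinear systems with three or more potentials, and we
make no claim about the integrability of (c)--(f).

\appendix
\section*{Appendices}
\section{Normal Forms of Flat Trilinear Connections}

We prove Lemma~2. Let $\alpha$ be the $\mathbb C^2$-valued one-form of the two
equations, and let $a,b,c,d$ be constant vectors. By Proposition~1 and (\ref{K}),
\begin{equation}
\beta(a,a)=-2(\partial_a\alpha)(a),\qquad(\partial_a^2\alpha)(a)=0 .
\end{equation}
Write $(\partial_a\alpha)(b)=\alpha(N_ab)$ with $N_ab=S(a,b)+A(a,b)$, where $S$ is
symmetric and $A$ is skew. Abbreviate $S(a,b)=ab=L_ab$, so that
$\Gamma(a,b)=-2ab$.

A projective change $u\mapsto u/(1+\lambda(u))$, with $\lambda$ linear, changes
$d\alpha(0)$ by $3\lambda\wedge\alpha$. The two components of $\alpha$ are
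independent, so there is a unique $\lambda$ that makes $A(0)=0$. We adopt this
normalization.

The condition $(\partial_a^2\alpha)(a)=0$, flatness, and the equality of mixed
derivatives of $\alpha$ give, respectively,
\begin{gather}
(\partial_aS)(a,a)=-a\,a^2-A(a,a^2),\qquad
\partial_aL_b-\partial_bL_a=2[L_a,L_b],\label{A1}\\
\partial_aN_b-\partial_bN_a=-[N_a,N_b].\label{A2}
\end{gather}
Polarizing the first equation of (\ref{A1}) and combining it with the second, we
obtain
\begin{equation}\label{A3}
(\partial_aS)(b,c)=(L_a\cdot S)(b,c)-\tfrac13\left[A(a,bc)+A(b,ac)+A(c,ab)\right],
\end{equation}
where $(X\cdot S)(b,c)=X(bc)-(Xb)c-b(Xc)$. A tensor that is symmetric in its first
two arguments and skew in its last two vanishes. Hence (\ref{A2}) determines
$\partial A$ as a polynomial in $S$ and $A$. It follows that {\it the commutative
algebra $S(0)$ determines the connection}. At the origin, the solution is
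\begin{equation}
(\partial_aA)(b,c)=3[L_b,L_c]a .
\end{equation}

Fix an area form $\langle\ ,\ \rangle$ and write $[L_a,L_b]=\langle a,b\rangle M$,
with $M$ traceless. Put $c=b$ in (\ref{A3}), apply $\partial_d$ at the origin, and
antisymmetrize in $d,a$. The first term gives
\[
\big(2[L_d,L_a]+[L_a,L_d]\big)\cdot S=\langle d,a\rangle M\cdot S .
\]
The derivative of the second term is $-\langle a,x\rangle Md$, where
$x=3b^2-2({\rm tr}\,L_b)b$. Its antisymmetrization is $\langle d,a\rangle Mx$. The
sum must vanish, so
\begin{equation}\label{A4}
2M(b^2)=b\,(Mb)+({\rm tr}\,L_b)\,Mb\qquad\hbox{for all }b .
\end{equation}

If $M=0$, the algebra is associative. It is realized by $\alpha=(1+u)\,du$, whose
connection is flat with affine coordinates $y=(1+u)^{-1}u$. There are five
commutative associative algebras of dimension two:
\begin{center}
\begin{tabular}{lll}
Algebra & $y$ & Type\\ \hline
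zero product & $(u_1,\ u_2)$ & I\\
$\mathbb C\times\mathbb C$ & $(u_1/(1+u_1),\ u_2/(1+u_2))$ & II\\
$\mathbb C\times(\hbox{zero product})$ & $(u_1/(1+u_1),\ u_2)$ & II\\
$\mathbb C[x]/(x^2)$ & $(u_1/(1+u_1),\ u_2/(1+u_1)^2)$ & III\\
$x\mathbb C[x]/(x^3)$ & $(u_1,\ u_2-u_1^2)$ & III
\end{tabular}
\end{center}
In the fourth row, replace $y_1$ by $1-y_1$ to obtain the stated form.

Suppose that $M\ne0$. Choose a basis $e,f$ and write
$e^2=c_1e+c_2f$, $ef=c_3e+c_4f$, $f^2=c_5e+c_6f$.
If $e,f$ are eigenvectors of $M$ with opposite nonzero eigenvalues, then (\ref{A4})
for $b=e$ and $b=f$ gives $c_2=c_3=c_4=c_5=0$. The algebra is then associative, a
contradiction. So $M$ is nilpotent, and we take $Me=0$, $Mf=e$. Now $b=e$ gives
$c_2=0$, and $b=f$ gives $c_4=0$ and $c_6=2c_3$. Then $b=e+f$ gives $c_1=0$. Since
$M\ne0$, we have $c_3\ne0$. After rescaling,
\begin{equation}
e^2=0,\qquad ef=\tfrac12e,\qquad f^2=f+\eta e,\qquad\eta\in\{0,1\}.
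\end{equation}

To realize this algebra, put $u=xf+ze$, $m=1+x$ and $\ell=1-x/2$. Take the
equations $K(m;1,x)$ and $K(m;\ell,z)+\eta K(x;1,x)$. Their one-forms are
\[
m\,dx,\qquad m(\ell\,dz-z\,d\ell)+\eta x\,dx,
\]
which give $A(0)=0$ and the required $S(0)$. In terms of $L=\ell/m$ and $Z=z/m$,
the equations are $\Delta L=0$ and $L\Delta Z=\frac89\eta(\nabla L)^2$. The
connection is flat, with affine coordinates $L$ and $Z-\frac89\eta L\log L$. It has
type I if $\eta=0$ and type IV if $\eta=1$.\hfill$\square$

\section{Completeness of the List in Theorem 2}

We work on a small neighbourhood $U$, which we shrink as needed. The algebra
$S(0)$ depends holomorphically on $v$ and lies in one of seven $GL_2$-orbits. On
some open set of $v$ it stays in a single orbit. We may therefore assume that the
type is constant and that the linear forms depend holomorphically on $v$.

We write $\equiv$ for equality up to a function of $v$ alone, and discard
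pluriharmonic terms in $\Phi$. Coordinates on $v$-space determine conjugate
coordinates on $u$-space. Since $\Phi$ is real, each differential identity has a
{\it mirror} in which the two sets are exchanged. For a holomorphic function $b$,
we put $\bar b(t)=\overline{b(\bar t)}$.

\subsection*{Type I and the reducible case}

In type I, $\Gamma^a_{bc}=\delta^a_b\varphi_c+\delta^a_c\varphi_b$. The curvature is
then $R_{b\bar dc\bar e}=g_{b\bar d}\chi_{c\bar e}+g_{c\bar d}\chi_{b\bar e}$ for some
$\chi$. Symmetry in $\bar d,\bar e$, followed by a contraction, gives
$\chi\propto g$. By Schur's lemma we obtain (a).

Call the metric {\it reducible} if some affine coordinate has level curves that do
not depend on $v$. Its differential then spans a parallel line bundle, so the
metric is locally a product. In types II and III, the map $u\mapsto y$ is
birational. Each affine coordinate therefore generates a subfield that is
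algebraically closed in $\mathbb C(u_1,u_2)$. The affine coordinates of one factor,
for different values of $v$, have the same level curves. They thus generate the
same subfield and are related by M\"obius maps. Using one of them as a coordinate,
the factor has $\Gamma=-2b/(a+bu)$, and hence constant curvature by the proof of
Proposition~3. This gives (b). In types II and III we assume from now on that the
metric is not reducible.

\subsection*{Type II}

Choose coordinates $s_1,s_2$ on $v$-space, and rescale the $\ell_i$, so that
$\Phi_{s_i}\equiv y_i$. The two sides of
$\partial_{s_2}y_1\equiv\partial_{s_1}y_2$ have poles on different lines. Both are
therefore independent of $u$, and $\Phi_{s_1s_2}\equiv0$. Let $t_i$ be the conjugate
coordinates and put $D=\partial_{t_1}\partial_{t_2}$. The mirror identity is
$Dy_i=0$.

Fix $i$, write $y_i=\ell/m$, and suppose first that the line $m=0$ moves with $v$.
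Let $Z$ be the Zariski closure of the set of all pairs $(a\ell+bm,cm)$, with
$a,b,c\in\mathbb C$ and $v$ arbitrary. It is irreducible. For each $u\in U$, the
expression $m^3D(\ell/m)$ is polynomial in $(\ell,m)$, so it vanishes on $Z$. Where
$m(u)=0$, it equals $2\ell\,m_{t_1}m_{t_2}$. Thus, for any pair of independent forms
in $Z$, the line $m=0$ is a coordinate curve wherever it meets $U$. At most two such
lines pass through a point of $U$. They therefore form a curve of degree one or two
in the dual plane.

In degree one, the lines form a pencil. We may take $t_1=u_1$ and $m=u_1-\sigma$.
Then $\ell_{t_2}/(u_1-\sigma)$ is independent of $t_1$. If the line meets $U$, this
forces $\partial\ell/\partial u_2=0$. Such pairs are Zariski dense in $Z$, so $y_i$
depends only on $u_1$. This is the reducible case.

In degree two, the coordinate curves are the tangents of a conic. After a
reparametrization, $u=(t_1+t_2,t_1t_2)$ and $m=(t_1-\sigma)(t_2-\sigma)$. Since
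$D(1/m)\ne0$,
\begin{equation}\label{conic}
y_i\equiv c_i(s_i)\left(\frac1{t_1-\sigma_i(s_i)}+\frac1{t_2-\sigma_i(s_i)}\right),
\qquad\sigma_i\hbox{ nonconstant}.
\end{equation}

Suppose instead that $m$ is fixed, and use the chart $m=1$. Since the metric is not
reducible, the forms $\ell(v)$ span all linear forms modulo $m$. Hence
$Du_1=Du_2=0$. The coordinate curves of each family are then translates of one
another, so they are not the tangents of a conic. The other denominator must
therefore be fixed too, and we take it to be $u_1$. Now $D(1/u_1)=D(u_2/u_1)=0$
gives
\[
(u_1)_{t_1}(u_1)_{t_2}=0,\qquad(u_1)_{t_1}(u_2)_{t_2}+(u_1)_{t_2}(u_2)_{t_1}=0 .
\]
The Jacobian then vanishes, which is impossible.

So (\ref{conic}) holds for both $i$, with the same conic. Each $g_{j\bar j}^{-1/2}$
is real and affine in $t_j$. It is a Hermitian form $h_j$, which is nondegenerate
because $\sigma_j$ is nonconstant. By (\ref{conic}),
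$g_{i\bar j}=h_j(t_i,\bar t_j)^{-2}$. Hermitian symmetry gives $h_1^2=h_2^2$. After a
M\"obius map and a rescaling, $g_{i\bar j}=(1\pm t_i\bar t_j)^{-2}$. The plus sign
gives $\det g\le0$ by the Cauchy--Schwarz inequality. The minus sign gives (c).

\subsection*{Type III}

Choose coordinates $(s,\zeta)$ such that $\Phi_\zeta\equiv y_1$, with conjugates
$(t,w)$. Then $\Phi_s$ has the same form as $y_2$, and we rename it $y_2=q/m^2$.
Thus $q=\ell\lambda$ on the line $m=0$. By changing $\zeta$, we can multiply $y_1$ by
any nonzero function of $v$ without changing $q$ on that line.

In $\partial_sy_1\equiv\partial_\zeta y_2$, the triple pole shows that we may take $m$
independent of $\zeta$. The double pole gives
\begin{equation}
-\ell\,m_s=\ell_\zeta\lambda+\ell\lambda_\zeta\qquad\hbox{on }m=0 .
\end{equation}
On this line, $\ell$ therefore divides $\ell_\zeta\lambda$. There are two cases.
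\begin{enumerate}
\item[(i)] $\ell_\zeta\propto\ell$ on the line. After rescaling $y_1$, we have
$\Phi_{\zeta\zeta}\equiv0$.
\item[(ii)] Otherwise $\lambda\propto\ell$ on the line. Rescale so that $q=-\ell^2/2$
there. Then $\Phi_{\zeta\zeta}\equiv m_s/m\not\equiv0$ and
$\Phi_{\zeta\zeta\zeta}\equiv0$.
\end{enumerate}
By the mirror identities, $y_1$ and $y_2$ are polynomials in $w$. Their degree is at
most one in case (i) and at most two in case (ii). Also
$\partial_wy_1=g_{w\bar w}\ne0$.

\medskip
{\it Fixed $m$.} We are in case (i). In the chart $m=1$, we have $y_1\equiv x$ with
$x$ linear and homogeneous in $u$. The quadratic part of $y_2$ is $x\lambda$, where
$\lambda\ne0$ is also linear and homogeneous. As $v$ varies, the forms $x$ span all
such forms, so $u=f(t)w+f_0(t)$. Since $y_2$ is affine in $w$ and $x(f)\ne0$, we get
$\lambda(f)=0$ for all $t$ and $v$. Hence the directions of $f$ and $\lambda$ are
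fixed. We may take $(t,w)$ as the affine chart, with $\lambda\propto t$.

Now $\Phi_\zeta\equiv a(s)w+b(s)t$. Reality makes $a$ constant, and we scale it to
one. Together with the mirror identity, this gives
\begin{equation}
\Phi=w\zeta+b(s)t\zeta+\bar b(t)sw+C(t,s).
\end{equation}
The function $\Phi_s$ must be a quadratic polynomial with leading part $ct(w+bt)$,
where $c\ne0$. So $\bar b(t)=ct+c_0$ with $c$ constant. A shear of $w$ removes $c_0$,
and rescaling $t$ and rotating $w$ makes $c=1$. Then $C_{stt}=2s$, and reality gives
$C_{ts}=2ts+{\rm const}$. After a shift of $w$, this is (f).

\medskip
{\it Moving $m$.} Since $y$ is birational, each curve $t={\rm const}$ has a polynomial
parametrization $\tau(w)$ without common zeros. Since $y_1$ is polynomial in $w$,
every root of $m(\tau(w))$ gives the point $\ell=m=0$. If a root moved with $s$, this
point would trace out the curve as $v$ varies. That can happen for at most one
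algebraic curve. For generic $t$ the roots are therefore fixed, and a nonzero form
$m(s)-c(s)m(s_0)$ vanishes on the curve. It follows that the lines $m(s)=0$ lie in a
pencil, and that the curves $t={\rm const}$ are the lines of this pencil.

Take an affine chart $(t,z)$ with $m=t-\sigma(s)$. Then $y_1$ is affine in $z$ with
nonzero slope, so $z$ is a polynomial in $w$. It has degree one: in case (i) because
$y_1$ has degree one in $w$, and in case (ii) because $y_2$ is quadratic in $z$. We
may therefore take $w=z$. The function $1/g_{w\bar w}$ is real and affine in $t$, with
a moving zero. It is thus a nondegenerate Hermitian form $h(t,s)$, and
\[
\Phi_\zeta\equiv\ell/h,\qquad\ell=w+p(s)\zeta+b(s).
\]
Here $p=0$ in case (i) and $p\ne0$ in case (ii). With the mirror identity,
\begin{equation}
\Phi=\frac{w\zeta+\frac12p(s)\zeta^2+\frac12\bar p(t)w^2+b(s)\zeta+\bar b(t)w}{h}+C(t,s).
\end{equation}
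Projective changes that preserve the pencil preserve this form. They bring $h$ to
$1+\varepsilon ts$, and also to $t+s$ if $\varepsilon=-1$.

The function $q=h^2\Phi_s$ must be a quadratic polynomial in $(t,w)$. Its coefficients
of $w^2$ and $w$ are
\begin{equation}\label{coef}
-\tfrac12h_s\,\bar p(t),\qquad-h_s\,(\zeta+\bar b(t)).
\end{equation}
So $h_s\bar p$ is constant and $h_s\bar b$ is affine in $t$.

In case (i), take $h=1+\varepsilon ts$. Then $b=b_0+b_1/s$, which equals
$b_0-\varepsilon b_1t$ on $h=0$. Shifting $w$ by this function makes $b=0$. Now
$q=-\varepsilon tw\zeta+h^2C_s$ must be divisible by $w$ on $h=0$. The quadratic
polynomial $h^2C_s$ therefore vanishes at the zero of $h$. It follows that
$h^2C_{ts}$ is independent of $t$, and by reality it is constant. Thus $C=c\log h$,
which gives (e).

In case (ii), $q\propto\ell^2$ on $h=0$. By (\ref{coef}),
\[
p(s)\bar p(t)=1,\qquad\bar b(t)=\bar p(t)b(s)\qquad\hbox{on }h=0 .
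\]
For $h=1+\varepsilon ts$ we have $\bar p=\mu/t$, so $-\varepsilon|\mu|^2=1$ and
$\varepsilon=-1$. We may therefore use $h=t+s$. Then $p$ is a constant of modulus one,
and a rotation of $w$ makes $p=1$. The function $\bar b$ is affine, with
$\bar b(-s)=b(s)$. Shifting $w$ by $\bar b(t)/2$ makes $b=0$. Now
$q=-\frac12(w+\zeta)^2+h^2C_s$, so $h^2C_s$ again vanishes on $h=0$, and $C=c\log h$.
Positivity requires $c<0$, and rescaling gives (d).

\subsection*{Type IV}

Choose $(s,\zeta)$ with $\Phi_\zeta\equiv y_1$, so that $\Phi_s\equiv cy_2+c'y_1$ with
$c\ne0$. The function $\Phi_{s\zeta}$ is rational in $u$. Hence $x=cy_1$ is independent
of $\zeta$. After changing $\zeta$ and $\nu$, we have
\[
\Phi_\zeta\equiv x,\qquad\Phi_s\equiv\nu/m+x\log x,
\]
with $m$ independent of $\zeta$. The relation $x_s\equiv\nu_\zeta/m$ excludes a double
pole. So $m$ is fixed, and we take $m=1$.

Since $\Phi_{\zeta\zeta}\equiv0$, both $x$ and $\nu+x\log x$ are affine in $w$, and
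$x_w\ne0$. Thus
\begin{equation}
dx(u_{ww})=0,\qquad d\nu(u_{ww})+x_w^2/x=0 .
\end{equation}
The second equation gives $u_{ww}\ne0$. The first then gives $x=a(v)(u_1+b(v))$ for a
fixed linear coordinate $u_1$. Put $\nu_2=\partial\nu/\partial u_2$. The second equation
now says that $(\nu_2/a)(u_1+b)$ is independent of $v$, so $\nu_2/a$ and $b$ are
constants. The span of $1,\Phi_\zeta,\Phi_s$, as functions of $u$, is then independent
of $v$. Hence so is $\Gamma$, and the metric is flat. This completes the proof of
Theorem~2.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{Hirota} R.~Hirota, {\it The Direct Method in Soliton Theory}, Cambridge University Press (2004).
\bibitem{GRH} B.~Grammaticos, A.~Ramani and J.~Hietarinta, Phys. Lett. A {\bf 190}, 65 (1994).
\bibitem{YTSF} S.~Yu, K.~Toda, N.~Sasa and T.~Fukuyama, J. Phys. A {\bf 31}, 3337 (1998).
\bibitem{Ernst} F.~J.~Ernst, Phys. Rev. {\bf 167}, 1175 (1968); {\bf 168}, 1415 (1968).
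\bibitem{TS} A.~Tomimatsu and H.~Sato, Prog. Theor. Phys. {\bf 50}, 95 (1973).
\bibitem{F0} T.~Fukuyama, Tau-function multilinear hierarchy of the Tomimatsu--Sato spacetime, arXiv:2512.03104.
\bibitem{F1} T.~Fukuyama, The general structure of trilinear equations, arXiv:2605.05624.
\bibitem{MP1} A.~R.~Melikyan and A.~Pinzul, A proof of Nakamura's conjecture, arXiv:2611.19558.
\bibitem{MP2} A.~R.~Melikyan and A.~Pinzul, Bilinear Ernst equations: projective structure and Pfaffian solutions, arXiv:2612.25680.
\bibitem{F2} T.~Fukuyama, Reduced trilinear reformulation of the Nakamura conjecture, arXiv:2606.29103.
\bibitem{F3} T.~Fukuyama, The Nakamura conjecture revisited, arXiv:2609.16414.
\bibitem{BMG} P.~Breitenlohner, D.~Maison and G.~Gibbons, Commun. Math. Phys. {\bf 120}, 295 (1988).
\bibitem{GL} D.~V.~Gal'tsov and P.~S.~Letelier, Ehlers--Harrison transformations and black holes in dilaton-axion gravity with multiple vector fields, arXiv:gr-qc/9612007.
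\bibitem{Etesse} A.~Etesse, arXiv:2302.02634; arXiv:2410.17946.
\bibitem{Weyl} H.~Weyl, {\it The Classical Groups}, Princeton University Press (1946).
\bibitem{Calabi} E.~Calabi, Ann. of Math. {\bf 58}, 1 (1953).
\bibitem{Loos1} O.~Loos, {\it Jordan Pairs}, Lecture Notes in Mathematics 460, Springer (1975).
\bibitem{Loos2} O.~Loos, {\it Bounded Symmetric Domains and Jordan Pairs}, University of California, Irvine (1977).
\bibitem{GK} D.~V.~Gal'tsov and O.~V.~Kechkin, U-duality and symplectic formulation of dilaton-axion gravity, arXiv:hep-th/9507005.
\bibitem{BS} R.~Berndt and R.~Schmidt, {\it Elements of the Representation Theory of the Jacobi Group}, Birkh\"auser (1998).
\bibitem{BM} P.~Breitenlohner and D.~Maison, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 46}, 215 (1987).
\end{thebibliography}

\end{document}
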